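\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}

\title[Riesz transforms without the $A_2$ condition]
{Weak type $(1,1)$ and $L^p$ bounds for Riesz transforms of non-divergence
operators without the $A_2$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\sum_{i,j}a_{ij}D_iD_j$ be uniformly elliptic on $\Rn$, with smooth real
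coefficients, and let $W$ be its global nonnegative adjoint solution. With no
assumption on $W$, we prove that the Riesz transform $\nabla L^{-1/2}$ is of weak
type $(1,1)$ for the measure $W\,dx$ and is bounded on $L^p_W$ for
$1<p<2+\varepsilon$. The bounds depend only on the dimension, the ellipticity and
$p$. Earlier results required $W\in A_2$ and $p\le2$. All $1<p<\infty$ are allowed
in the plane and for coefficients of small BMO norm, whereas for $n\ge4$ no fixed
$p>2$ works for every $L$. We also show that the reverse inequality
$\|\sqrt Lf\|_{L^2_W}\le C\|\nabla f\|_{L^2_W}$ is false in general.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about endpoint and $L^p$ estimates for the Riesz transform of the
non-divergence operator
\begin{equation}\label{L}
Lu=-\sum_{i,j=1}^n a_{ij}D_iD_ju\qquad\text{on }\Rn,\quad n\ge2 .
\end{equation}
Throughout, the matrix $A=(a_{ij})$ is real, symmetric and $C^\infty$, and for some
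$\lambda>0$,
\begin{equation}\label{ell}
\lambda|\xi|^2\le A(x)\xi\cdot\xi\le\lambda^{-1}|\xi|^2,\qquad x,\xi\in\Rn .
\end{equation}
No bound on the derivatives of $A$ is assumed.

An adjoint solution is a function $W\in L^1_{\rm loc}$ such that
$\int W\,L\phi\,dx=0$ for all $\phi\in C_c^\infty(\Rn)$. Escauriaza \cite{E} proved
that there is exactly one nonnegative adjoint solution with $\int_{B_1}W\,dx=|B_1|$,
the \emph{global nonnegative adjoint solution}, and that it is an $A_\infty$ weight.
The heat semigroup of $L$ is contractive on $L^2_W=L^2(\Rn,W\,dx)$. We write $-L$
also for its generator. Then $L$ is m-accretive and injective, so $\sqrt L$ is
defined and has dense range (see Section 2). The Riesz transform is the map
$\nabla L^{-1/2}:\sqrt Lu\mapsto\nabla u$.

The Kato square root problem asks whether the domain of $\sqrt L$ is
$H^1_W=\{u\in L^2_W:\nabla u\in L^2_W\}$. Its divergence form counterpart was settled
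in \cite{AHLMT}. For \eqref{L}, the best results known to us are the following. Part
(a) is due to Escauriaza, Hidalgo-Palencia and Hofmann, and part (b) to Song and
Zhang.

\begin{theorem}[\cite{EHH,SZ}]\label{known}
Let $L$ satisfy \eqref{L} and \eqref{ell}, and suppose that $W\in A_2$. Then, with
constants depending also on $[W]_{A_2}$,
\begin{itemize}
\item[(a)] $\|\sqrt Lf\|_{L^2_W}\approx\|\nabla f\|_{L^2_W}$;
\item[(b)] $\nabla L^{-1/2}$ is of weak type $(1,1)$ for $W\,dx$ and is bounded on
$L^p_W$ for $1<p\le2$.
\end{itemize}
\end{theorem}

Three comments are in order. (i) The condition $W\in A_2$ holds when $A$ has small
BMO norm, but it does not follow from \eqref{ell}. Its removal is identified in
\cite{EHH} as a basic difficulty of the subject. (ii) The proof of (b) starts from
(a). Weak type bounds for Riesz transforms have recently been obtained in great
generality by obstacle problem methods \cite{OSS,CJLL}; see also \cite{Ou}. These
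methods also take an $L^2$ bound as input, and for $W\notin A_2$ it is the $L^2$
bound that has been missing. (iii) Whether (b) holds for some $p>2$ is asked in
\cite[Remark 5.1]{SZ}.

Our main result removes the hypothesis on $W$ and answers this question.

\begin{theorem}\label{main}
Let $L$ satisfy \eqref{L} and \eqref{ell}. Then $\Dom(\sqrt L)\subset H^1_W$, and
$\nabla L^{-1/2}$ extends to a bounded operator on $L^2_W$. For all $\alpha>0$,
\begin{equation}\label{weak}
W\big(\{|\nabla L^{-1/2}f|>\alpha\}\big)\le\frac C\alpha\int_{\Rn}|f|\,W\,dx ,
\end{equation}
and there is $\varepsilon>0$ such that
\begin{equation}\label{Rp}
\|\nabla L^{-1/2}f\|_{L^p_W}\le C_p\|f\|_{L^p_W},\qquad 1<p<2+\varepsilon .
\end{equation}
Here $C$ and $\varepsilon$ depend only on $n,\lambda$, and $C_p$ only on
$n,\lambda,p$.
\end{theorem}

As usual, \eqref{weak} and \eqref{Rp} are proved for $f\in L^2_W$ and extend by
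density.

We also determine the exponents $p>2$ for which \eqref{Rp} holds. For a ball $B$ of
radius $r$ put
\[
[v]_B=r^{-1}\sup_B|v|+r\sup_B|Lv| .
\]
We say that $(\mathrm G_p)$ holds if, for all balls $B$ and all $v$ smooth near
$\overline{2B}$,
\[
\Big(\frac1{W(B)}\int_B|\nabla v|^p\,W\,dx\Big)^{1/p}\le C\,[v]_{2B}.
\tag{$\mathrm G_p$}
\]
Part (a) below is modelled on the characterizations of Shen \cite{Sh} and of Auscher
and Coulhon \cite{AC} for operators in divergence form.

\begin{theorem}\label{range}
Let $2<p<\infty$.
\begin{itemize}
\item[(a)] $\nabla L^{-1/2}$ is bounded on $L^p_W$ if and only if $(\mathrm G_p)$
holds.
\item[(b)] It is bounded on $L^p_W$ if $n=2$, or if
$\|A\|_{\rm BMO}\le\delta_0$, where $\delta_0>0$ depends only on $n,\lambda$.
\item[(c)] If $n\ge4$, there is an operator satisfying \eqref{L} and \eqref{ell} for
which it is not bounded on $L^p_W$.
\end{itemize}
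\end{theorem}

Theorem \ref{main} contains one half of Theorem \ref{known}(a) for every $L$. The
other half does not survive.

\begin{theorem}\label{counter}
For every $n\ge2$ and $1<p<\infty$ there are an operator satisfying \eqref{L} and
\eqref{ell} and functions $f_j\in C_c^\infty(\Rn)$ such that
\[
\frac{\|\sqrt Lf_j\|_{L^p_W}}{\|f_j\|_{L^p_W}+\|\nabla f_j\|_{L^p_W}}\longrightarrow\infty .
\]
In particular, $\Dom(\sqrt L)$ can be a proper subspace of $H^1_W$.
\end{theorem}

We now describe the proof of Theorem \ref{main}. The construction behind Theorem
\ref{counter} shows that no Poincar\'e inequality is available for $W$. The key step
is to prove one for functions with $Lv$ bounded (Lemma \ref{poin}). For this we use
the Aleksandrov--Bakelman--Pucci contact set, with test functions that keep
$\nabla v$ away from zero there, as in Imbert and Silvestre \cite{IS}. Gehring's lemma
then gives $(\mathrm G_{2+\varepsilon})$. The weight is essential here: Le, Sun and
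Tran \cite{LST} showed that for $n\ge3$ there is not even an unweighted $W^{1,1}$
estimate. Together with Lin's $W^{2,\mu}$ estimate \cite{Lin}, the higher
integrability shows that such functions are close to affine at small scales
(Proposition \ref{flat}).

Next we split $\nabla L^{-1/2}f$ into compactly supported gradients. These have mean
zero for \emph{Lebesgue} measure, so they can be summed by a square function
inequality that needs only $W\in A_\infty$. This way of summing mean zero pieces comes
from Chang, Wilson and Wolff \cite{CWW}; see also \cite{Wi}. Once the $L^2$ bound is
known, \eqref{weak} follows by the method of Duong and McIntosh \cite{DM} and Coulhon
and Duong \cite{CD}, as in \cite{SZ}.

Section 2 collects facts about $W$, the heat kernel and dyadic martingales. Section 3
contains the gradient estimates. Theorems \ref{main}, \ref{range} and \ref{counter}
are proved in Sections 4, 5 and 6, respectively.

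We write $B_r=B(0,r)$, $dW=W\,dx$, $W(E)=\int_EdW$ and $\|\cdot\|_p$ for the norm of
$L^p_W$. Also $\av hE=W(E)^{-1}\int_Eh\,dW$, and
$M_Wh(x)=\sup_{B\ni x}\av{|h|}B$. Functions are taken real valued. Constants $c,C>0$
depend only on $n$, $\lambda$, the exponents in play and, when some $(\mathrm G_q)$ is
assumed, its constant.

\section{Notation and preliminaries}

Let $\Gamma_s(x,y)\ge0$ be the fundamental solution of $\partial_s+L$, and let
$P_sf(x)=\int\Gamma_s(x,y)f(y)\,dy$. For bounded continuous $f$, this is the unique
bounded solution of the Cauchy problem. In particular $P_s1=1$ and
$P_sP_{s'}=P_{s+s'}$. Put
\[
\Phi_t(x,y)=W(B(x,t))^{-1}e^{-c|x-y|^2/t^2}.
\]

\begin{lemma}[{\cite[Theorems 1.1 and 1.2]{E}}]\label{Esc}
The function $W$ satisfies the reverse H\"older inequality with exponent $n/(n-1)$ on
all balls, and $\Gamma_{t^2}(x,y)\le C\Phi_t(x,y)W(y)$. The constants depend only on
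$n$ and $\lambda$.
\end{lemma}

Since $A$ is smooth, $W$ is smooth and positive. By the standard theory of $A_\infty$
weights there is $\vartheta=\vartheta(n,\lambda)\ge n$ such that, for every measurable
subset $E$ of a ball or cube $B$,
\begin{equation}\label{Ainf}
c\Big(\frac{|E|}{|B|}\Big)^{\vartheta/n}\le\frac{W(E)}{W(B)}\le C\Big(\frac{|E|}{|B|}\Big)^{1/n}.
\end{equation}
Hence $W$ is doubling, $W(\Rn)=\infty$, and $M_W$ is bounded on $L^p_W$ for $p>1$.
Translations and dilations preserve \eqref{ell}, and they transform $W$ in the obvious
way up to a constant factor.

We allow the constant $c$ in $\Phi_t$ to decrease from line to line. With this
convention, doubling gives $\Phi_t(x,y)\le C\Phi_t(y,x)$. It also gives
$\Phi_{t'}(x',y')\le C\Phi_t(x,y)$ if $t'\approx t$ and $|x-x'|+|y-y'|\le Ct$.
Summing over dyadic annuli, we get
\begin{equation}\label{max}
\int\Phi_t(x,y)|h(y)|\,dW(y)\le CM_Wh(x).
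\end{equation}

The next bound is stated for $k=1$ in \cite{EHH}. We give the short proof to make
clear that $A_2$ plays no role.

\begin{lemma}\label{ker}
For $k\ge0$, the kernel $K^k_t(x,y)=(-s)^k\partial_s^k\Gamma_s(x,y)|_{s=t^2}$ of
$(t^2L)^kP_{t^2}$ satisfies $|K_t^k(x,y)|\le C_k\Phi_t(x,y)W(y)$.
\end{lemma}

\begin{proof}
Let $u$ solve $\partial_su+Lu=0$ near the closure of $\mathcal C=B_1\times(-1,0]$,
with $|u|\le1$ on $\mathcal C$. Then $w=\partial_su$ solves the same equation. Put
$d(x,s)=\min(1-|x|,\sqrt{1+s})$ and $S=\sup_{\mathcal C}d^2|w|<\infty$.

Fix $(x,s)\in\mathcal C$ and let $r=d(x,s)/2$. On $B(x,r)\times(s-r^2,s]$ we have
$d\ge r$, so $|w|\le Sr^{-2}$ there. For $0<\theta\le1/2$, the mean value theorem
gives $s'\in[s-\theta^2r^2,s]$ with $|w(x,s')|\le2(\theta r)^{-2}$. The
Krylov--Safonov H\"older estimate \cite{KS} gives
$|w(x,s)-w(x,s')|\le C\theta^\gamma Sr^{-2}$, where $\gamma=\gamma(n,\lambda)>0$.
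Hence $S\le8\theta^{-2}+C\theta^\gamma S$, and a small $\theta$ gives $S\le C$.

Iterating on smaller cylinders, we obtain $|\partial_s^ku(0,0)|\le C_k$. Now rescale,
apply this to $\Gamma_\cdot(\cdot,y)$ on $B(x,t/2)\times(3t^2/4,t^2]$, and use Lemma
\ref{Esc}.
\end{proof}

By interior parabolic regularity, $(t^2L)^kP_{t^2}f$ is smooth for $f\in L^p_W$, and
it may be differentiated under the integral sign.

\begin{lemma}\label{cacc}
Condition $(\mathrm G_2)$ holds. Moreover, for $k\ge0$ and $\rho\ge0$,
\begin{equation}\label{gradker}
\int_{|x-y|\ge\rho}|\nabla_xK^k_t(x,y)|\,dW(x)\le C_k\,t^{-1}e^{-c\rho^2/t^2}W(y).
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty$, the identity $\int L(\phi^2)\,dW=0$ reads
$\int A\nabla\phi\cdot\nabla\phi\,dW=\int\phi L\phi\,dW$. Take $\phi=\chi v$, where
$\chi\in C_c^\infty(2B)$ is a standard cutoff equal to $1$ on $B$. Then
\[
\phi L\phi=\chi^2vLv+\chi v^2L\chi+2v^2A\nabla\chi\cdot\nabla\chi-2vA\nabla\chi\cdot\nabla\phi .
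\]
Absorbing the last term gives $\int|\nabla\phi|^2dW\le CW(2B)[v]_{2B}^2$, which is
$(\mathrm G_2)$.

Now let $v=K_t^k(\cdot,y)$, so that $t^2Lv=K_t^{k+1}(\cdot,y)$. If $B$ has radius $t$,
then $(\mathrm G_2)$ and Lemma \ref{ker} give
\[
\int_B|\nabla v|\,dW\le CW(B)[v]_{2B}\le Ct^{-1}W(y)\int_B\Phi_t(x,y)\,dW(x).
\]
Cover $\{|x-y|\ge\rho\}$ by such balls with bounded overlap, each meeting this set.
On these balls $|x-y|\ge\rho-2t$, so summation gives \eqref{gradker}.
\end{proof}

\begin{lemma}\label{semi}
For $1\le p<\infty$, $(P_s)$ is a strongly continuous contraction semigroup on
$L^p_W$, and its generator extends $-L|_{C_c^\infty}$. On $L^2_W$ the semigroup is
bounded analytic, $L$ is injective with dense range, and
\begin{equation}\label{quad}
\int_0^\infty\|t^2LP_{t^2}f\|_2^2\,\frac{dt}t\le C\|f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty$ and $u=P_sf$. By Lemmas \ref{ker} and \ref{cacc}, the functions
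$u$, $\nabla u$ and $Lu$ lie in $L^1_W$. Letting $R\to\infty$ in
$\int L(\chi(\cdot/R)u)\,dW=0$ gives $\int Lu\,dW=0$. Thus $\int P_sf\,dW$ does not
depend on $s$. By the Gaussian bound and dominated convergence, $P_sf\to f$ in $L^p_W$
as $s\to0$. Hence $\int P_sf\,dW=\int f\,dW$. Since $P_s$ is positive and $P_s1=1$, it
is a contraction on each $L^p_W$. Uniqueness for the Cauchy problem gives
$f-P_sf=\int_0^sP_\sigma Lf\,d\sigma$, which proves the claim about the generator.

By Lemma \ref{ker} and \eqref{max}, $sLP_s$ and $(1+sL)^2P_s$ are uniformly bounded
on $L^2_W$. In particular the semigroup is bounded analytic. For $f\in C_c^\infty$ we
have $\|P_sf\|_2^2\le\|P_sf\|_\infty\|f\|_1\to0$ as $s\to\infty$. By density
$P_s\to0$ strongly, so $L$ is injective with dense range.

Estimate \eqref{quad} is classical. To see the dependence of the constant, let
\[
\psi(z)=z(1+z)^{-2}=\int_0^\infty(1-\tau)e^{-\tau}e^{-\tau z}\,d\tau .
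\]
By Sz.-Nagy's theorem \cite[Chapter I]{SNF}, $P_s$ is the compression of a unitary
group. The spectral theorem for that group gives
\[
\int_0^\infty\|\psi(sL)f\|_2^2\,\frac{ds}s\le\|f\|_2^2\,\sup_{y\in\R}\int_0^\infty|\psi(isy)|^2\,\frac{ds}s=\frac12\|f\|_2^2 .
\]
It remains to write $sLP_s=(1+sL)^2P_s\,\psi(sL)$.
\end{proof}

Let $\DD$ be the standard dyadic lattice, and let $\ell(Q)$ be the side length of a
cube $Q$. By the three lattice theorem \cite[Section 3]{LN}, the family
$\{3Q:Q\in\DD\}$ is the disjoint union of $3^n$ dyadic lattices $\DD^i$. For a vector
field $F$ and a cube $I$, put
\[
\EE_IF=\frac1{|I|}\int_IF\,dx,\qquad
d_I(F)=\max_{I'\text{ a child of }I}|\EE_{I'}F-\EE_IF| .
\]
These are Lebesgue averages. We close the section with a form of the inequality of
Gundy and Wheeden \cite{GW}.

\begin{lemma}\label{sq}
Let $F\in C_c(\Rn;\Rn)$ satisfy $\EE_IF=0$ for all sufficiently large $I\in\DD^i$,
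and let $SF=(\sum_{I\in\DD^i}d_I(F)^21_I)^{1/2}$. Then $\|F\|_p\le C\|SF\|_p$ for
$1\le p<\infty$.
\end{lemma}

\begin{proof}
The function $F^*=\sup_{I\in\DD^i}|\EE_IF|1_I$ is bounded, has compact support, and
dominates $|F|$. Let $\alpha>0$ and $0<\gamma\le1/2$. Let $I$ be a maximal cube with
$|\EE_IF|>\alpha$, and put $E=I\cap\{F^*>2\alpha,\ SF\le\gamma\alpha\}$. If
$E\ne\emptyset$, comparison with the parent of $I$ gives
$|\EE_IF|\le(1+\gamma)\alpha$.

Form a martingale on $I$ by keeping the difference of $F$ attached to $J\subset I$
only when $\sum_{J\subset J'\subset I}d_{J'}(F)^2\le\gamma^2\alpha^2$. Its norm in
$L^2(dx)$ is at most $\gamma\alpha|I|^{1/2}$, and its maximal function exceeds
$\alpha/2$ on $E$. Doob's inequality gives $|E|\le C\gamma^2|I|$. By \eqref{Ainf} and
summation over $I$,
\[
W(\{F^*>2\alpha,\ SF\le\gamma\alpha\})\le C\gamma^{2/n}W(\{F^*>\alpha\}).
\]
Integrate against $\alpha^{p-1}d\alpha$ and take $\gamma$ small.
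\end{proof}

\section{Some estimates about the gradient of solutions}

This section proves the two propositions on which Theorem \ref{main} rests.

\begin{proposition}\label{meyers}
If $(\mathrm G_s)$ holds for some $s\ge2$, then $(\mathrm G_q)$ holds for some $q>s$.
In particular $(\mathrm G_{2+\varepsilon})$ always holds, with $\varepsilon>0$ and the
constant depending only on $n$ and $\lambda$.
\end{proposition}

For a cube $J$, let $J^*$ be the concentric ball of radius $6\sqrt n\,\ell(J)$, and
let $\DD_m(J)$ be the set of its dyadic subcubes of side $2^{-m}\ell(J)$. Put
\[
\beta_w(I)=\ell(I)^{-1}\inf_{a\text{ affine}}\ \sup_I|w-a| .
\]

\begin{proposition}\label{flat}
Assume $(\mathrm G_q)$, and let $2\le s<q$. There is $\delta>0$ with the following
property. Let $v$ be smooth near $\overline{J^*}$, and let $\phi\in C_c^\infty(J)$
satisfy $|D^k\phi|\le C\ell(J)^{-k}$ for $k=0,1,2$. Then, for $m\ge0$, the function
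$b_m=\sum_{I\in\DD_m(J)}\beta_{\phi v}(I)1_I$ satisfies
\[
\av{b_m^s}J^{1/s}\le C2^{-m\delta}[v]_{J^*}.
\]
\end{proposition}

Both propositions rely on the following substitute for the Poincar\'e inequality.

\begin{lemma}\label{poin}
If $B$ has radius $r$ and $v$ is smooth near $\overline{4B}$, then
\[
\osc_Bv\le Cr\av{|\nabla v|}{4B}+Cr^2\sup_{4B}|Lv| .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that, for every $K\ge1$ and every ball $B$ of radius $r$,
\begin{equation}\label{step1}
\osc_Bv\le K^{-1}\osc_{2B}v+C_K\,r\av{|\nabla v|}{2B}+r^2\sup_{2B}|Lv| .
\end{equation}
By scaling we may take $B=B_1$. We may also assume that the left side exceeds the
first and the third term on the right. After multiplying $v$ by a constant, we then
have
\[
\osc_{B_1}v=1,\qquad\osc_{B_2}v\le K,\qquad|Lv|\le1\text{ in }B_2,
\]
and we must show that $\av{|\nabla v|}{B_2}\ge c_K$.

Choose $x_0,x_1\in\overline{B_1}$ with $v(x_0)-v(x_1)=1$. By the Krylov--Safonov
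estimate, there is $\rho=\rho(n,\lambda,K)\in(0,1/2)$ such that $v\ge v(x_1)+3/4$ on
$B(x_0,\rho)$. Set
\[
\varphi(x)=\tfrac1{16}|x-x_0|^2+(K+1)(|x|-1)_+^3 .
\]
This nonnegative $C^2$ function satisfies $D^2\varphi\ge\frac18I$ and
$\nabla\varphi(x_0)=0$. Hence $|\nabla\varphi(x)|\ge|x-x_0|/8$.

Let $|\xi|\le\rho/16$, so that $|\xi\cdot x|\le1/16$ on $\overline{B_2}$. The function
$v(x)+\varphi(x)-\xi\cdot x-v(x_1)$ is at most $5/16$ at $x_1$, at least $15/16$ on
$\partial B_2$, and at least $11/16$ on $B(x_0,\rho)$. Its minimum over
$\overline{B_2}$ is therefore attained at some $z\in B_2\setminus B(x_0,\rho)$. At
this point $\nabla(v+\varphi)=\xi$ and $D^2(v+\varphi)\ge0$. Moreover
$|\nabla v(z)|\ge\rho/8-\rho/16$. Thus the image under $\nabla(v+\varphi)$ of
\[
E=\{z\in B_2:\ |\nabla v(z)|\ge\rho/16,\ D^2(v+\varphi)(z)\ge0\}
\]
contains $B_{\rho/16}$. On $E$ we have
$\lambda\tr D^2(v+\varphi)\le-L(v+\varphi)\le C_K$, and so
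$0\le\det D^2(v+\varphi)\le C_K$. The area formula gives $|E|\ge c_K$. By
\eqref{Ainf}, $W(E)\ge c_KW(B_2)$, and \eqref{step1} follows.

\emph{Step 2.} Take $B=B_1$, and put
\[
S=\sup\Big\{\rho^\vartheta\osc_{B(y,\rho)}v:\ B(y,4\rho)\subset B_4\Big\}<\infty .
\]
Suppose that $B(y,4\rho)\subset B_4$. Split a segment joining two points of
$B(y,2\rho)$ into four equal pieces. Each piece lies in $B(z,\rho/2)$, where $z$ is
its midpoint, and $B(z,2\rho)\subset B_4$. Hence
$\osc_{B(y,2\rho)}v\le4(\rho/2)^{-\vartheta}S$. By \eqref{Ainf} we also have
$\av{|\nabla v|}{B(y,2\rho)}\le C\rho^{-\vartheta}\av{|\nabla v|}{B_4}$. Apply
\eqref{step1} on $B(y,\rho)$ with $K=2^{\vartheta+3}$. Since $\rho\le1$, this gives
\[
S\le\tfrac12S+C\av{|\nabla v|}{B_4}+\sup_{B_4}|Lv| .
\]
As $\osc_{B_1}v\le S$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meyers}]
We use Gehring's lemma for doubling measures \cite[Theorem 3.22]{BB} in the following
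form. Suppose that $F\ge0$ is bounded on a ball $B^0$, and that
$\av{F^s}B^{1/s}\le C_0\av F{8B}$ whenever $8B\subset B^0$. Then
$\av{F^q}{\frac12B^0}^{1/q}\le C\av{F^s}{B^0}^{1/s}$, where $q>s$ and $C$ depend only
on $n$, $s$, $C_0$ and the doubling constant.

Let $B^0$ have radius $R$, let $v$ be smooth near $\overline{2B^0}$, and put
$F=|\nabla v|+R\sup_{B^0}|Lv|$. Let $B$ have radius $r$, with $8B\subset B^0$. Apply
$(\mathrm G_s)$ to $v$ minus a constant, and then Lemma \ref{poin} on $2B$. We get
\[
\av{|\nabla v|^s}B^{1/s}\le Cr^{-1}\osc_{2B}v+Cr\sup_{2B}|Lv|\le C\av F{8B}.
\]
So Gehring's lemma applies to $F$. Using $(\mathrm G_s)$ once more,
\[
\av{|\nabla v|^q}{\frac12B^0}^{1/q}\le C\av{F^s}{B^0}^{1/s}\le C[v]_{2B^0}.
\]
This is $(\mathrm G_q)$ with $4B$ in place of $2B$. To return to $2B$, cover $B$ by
boundedly many balls centred in $B$ with a quarter of its radius. The last assertion
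follows from Lemma \ref{cacc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
By scaling, we may assume that $J$ is the unit cube centred at $0$ and that
$[v]_{J^*}=1$. Write $w=\phi v$. For $\Theta\ge1$, call $x\in J$ \emph{good} if
\[
|v(y)-v(x)-\nabla v(x)\cdot(y-x)|\le\Theta|y-x|^2\qquad\text{for all }y\in J^* .
\]
Lin's estimate \cite{Lin}, in the form \cite[Lemma 7.8]{CC}, states that the points of
$J$ that are not good have Lebesgue measure at most $C\Theta^{-\mu}$, where
$\mu=\mu(n,\lambda)>0$. We take $\Theta=2^{m/2}$.

If $x$ is good, testing with $|y-x|=1$ gives $|\nabla v(x)|\le C\Theta$. Multiplying
the Taylor expansions of $v$ and $\phi$ at $x$, we obtain
\[
|w(y)-w(x)-\nabla w(x)\cdot(y-x)|\le C\Theta|y-x|^2,\qquad y\in J .
\]
Hence $\beta_w(I)\le C2^{-m/2}$ for every $I\in\DD_m(J)$ that contains a good point.
Let $E$ be the union of the other cubes of $\DD_m(J)$. Then $|E|\le C2^{-m\mu/2}$, and
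\eqref{Ainf} gives $W(E)\le C2^{-m\mu/(2n)}W(J)$.

For any $I\in\DD_m(J)$, the circumscribed ball $B^I$ satisfies
$4B^I\subset\frac12J^*$. By Lemma \ref{poin},
\[
\beta_w(I)\le\ell(I)^{-1}\osc_Iw\le C+C\ell(I)^{-1}\osc_Iv\le C+C\av{|\nabla v|}{4B^I}.
\]
Thus $b_m\le C+CM_W(|\nabla v|1_{\frac12J^*})$ on $J$, and $(\mathrm G_q)$ gives
$\av{b_m^q}J\le C$. By H\"older's inequality on $E$,
\[
\av{b_m^s}J\le C2^{-ms/2}+C\Big(\frac{W(E)}{W(J)}\Big)^{1-s/q}\le C2^{-m\delta s}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $c_0^{-1}=\int_0^\infty\tau^2e^{-2\tau^2}d\tau$. For $f\in L^2_W$, define the smooth
functions
\[
v_k=c_0\int_{2^k}^{2^{k+1}}t^2LP_{2t^2}f\,dt,\qquad U_Nf=\sum_{k=-N}^{N-1}v_k .
\]
The operators $U_N$ are truncations of $L^{-1/2}$. More precisely, $U_Nf\in\Dom(L)$.
By Lemma \ref{semi}, the Calder\'on reproducing formula for sectorial operators
\cite[Theorem 5.2.6]{Ha} applies, and it gives
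\begin{equation}\label{cald}
\sqrt L\,U_Nf=c_0\int_{2^{-N}}^{2^N}(t^2L)^{3/2}e^{-2t^2L}f\,\frac{dt}t\longrightarrow f\quad\text{in }L^2_W .
\end{equation}

\begin{proposition}\label{trunc}
Assume $(\mathrm G_q)$, and let $2\le p<q$. Then $\|\nabla U_Nf\|_p\le C\|f\|_p$ for
all $f\in L^2_W\cap L^p_W$, with $C$ independent of $N$.
\end{proposition}

\begin{proof}
For each $k$, choose a partition of unity $\{\phi_Q:Q\in\DD,\ \ell(Q)=2^k\}$ with
$\phi_Q$ supported in the interior of $3Q$ and $|D^j\phi_Q|\le C\ell(Q)^{-j}$ for
$j\le2$. For $\ell(Q)=2^k$ put
\[
w_Q=\phi_Qv_k,\qquad\Lambda_Q=\Lambda_Q(f)=[v_k]_{(3Q)^*}.
\]
Note that $\Lambda_Q$ is sublinear in $f$.

\emph{Step 1. The coefficients $\Lambda_Q$.} Put $g_t=t^2LP_{t^2}f$, so that
$v_k=c_0\int_{2^k}^{2^{k+1}}P_{t^2}g_t\,dt$. By Lemma \ref{ker} and \eqref{max}, for
every $x\in Q$,
\[
\Lambda_Q\le C\int_{2^k}^{2^{k+1}}M_Wg_t(x)\,\frac{dt}t .
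\]
Square this, integrate over $Q$ and sum over $Q$. By \eqref{quad},
\begin{equation}\label{Lam2}
\sum_{Q\in\DD}\Lambda_Q^2W(Q)\le C\int_0^\infty\|M_Wg_t\|_2^2\,\frac{dt}t\le C\|f\|_2^2 .
\end{equation}
Lemma \ref{ker} also gives $\Lambda_Q\le C\int\Phi_{\ell(Q)}(x,y)|f(y)|\,dW(y)$ for
$x\in Q$. Let $Q\subset J\in\DD$. Summing over dyadic annuli about $x$, of radius at
least $\ell(J)$, we find
\[
\Lambda_Q(f1_{\Rn\setminus3J})\le C\frac{\ell(Q)}{\ell(J)}\inf_JM_Wf .
\]
Together with \eqref{Lam2} for $f1_{3J}$, this yields
\begin{equation}\label{carl}
\sum_{Q\subset J}\Lambda_Q^2W(Q)\le CW(J)\inf_JM_W(f^2)\le C\int_JM_W(f^2)\,dW .
\end{equation}

\emph{Step 2. Reduction to a square function.} The sum
$\nabla U_Nf=\sum\nabla w_Q$, taken over $2^{-N}\le\ell(Q)<2^N$, is locally finite. By
Fatou's lemma and the three lattice theorem, it is enough to estimate
\[
F=\sum_{Q\in\mathcal F}\nabla w_Q,
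\]
where $\mathcal F\subset\DD$ is finite and all the cubes $3Q$, $Q\in\mathcal F$, belong
to the same lattice $\DD^i$.

The field $\nabla w_Q$ is supported in $3Q$ and has Lebesgue integral zero. Hence
Lemma \ref{sq} applies to $F$, and for $I\in\DD^i$ we have $d_I(\nabla w_Q)=0$ unless
$I\subset3Q$. If $I'$ is $I$ or a child of $I$, and $a$ is affine, the divergence
theorem gives
\[
|\EE_{I'}\nabla w_Q-\nabla a|\le C\ell(I)^{-1}\sup_I|w_Q-a| .
\]
Therefore $d_I(\nabla w_Q)\le C\beta_{w_Q}(I)$. Put
$b_{Q,m}=\sum_{I\in\DD_m(3Q)}\beta_{w_Q}(I)1_I$. For given $I$ and $m$, at most one
$Q\in\mathcal F$ has $I\in\DD_m(3Q)$. So Minkowski's inequality gives
$SF\le C\sum_{m\ge0}(\sum_Qb_{Q,m}^2)^{1/2}$, and by Lemma \ref{sq},
\[
\|F\|_p\le C\sum_{m\ge0}\Big\|\sum_{Q\in\mathcal F}b_{Q,m}^2\Big\|_{p/2}^{1/2}.
\]
It remains to prove that
\begin{equation}\label{goal}
\Big\|\sum_{Q\in\mathcal F}b_{Q,m}^2\Big\|_{p/2}\le C4^{-m\delta}\|f\|_p^2 .
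\end{equation}

\emph{Step 3. Proof of \eqref{goal}.} For $2\le s<q$, Proposition \ref{flat} gives
$\av{b_{Q,m}^s}{3Q}^{1/s}\le C2^{-m\delta}\Lambda_Q$. If $p=2$, take $s=2$ and use
\eqref{Lam2}.

If $p>2$, take $p<s<q$ and put $\sigma=(s/2)'$, so that $\sigma<(p/2)'$. Let $h\ge0$
with $\|h\|_{(p/2)'}=1$, and put $H=(M_W(h^\sigma))^{1/\sigma}$. Then
$\|H\|_{(p/2)'}\le C$. By H\"older's inequality on each $3Q$,
\begin{align*}
\int\sum_{Q\in\mathcal F}b_{Q,m}^2\,h\,dW
&\le C4^{-m\delta}\sum_{Q\in\mathcal F}\Lambda_Q^2W(Q)\inf_QH\\
&=C4^{-m\delta}\int_0^\infty\sum_{Q\in\mathcal F,\ \inf_QH>\alpha}\Lambda_Q^2W(Q)\,d\alpha .
\end{align*}
The maximal cubes in the inner sum are disjoint subsets of $\{H>\alpha\}$. Applying
\eqref{carl} to each of them, we bound the last integral by
\[
C\int_0^\infty\int_{\{H>\alpha\}}M_W(f^2)\,dW\,d\alpha=C\int M_W(f^2)\,H\,dW\le C\|f\|_p^2 .
\]
This proves \eqref{goal}.
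\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The case $2\le p<2+\varepsilon$.} By Proposition \ref{meyers}, Proposition
\ref{trunc} applies with $q=2+\varepsilon$. Let $u\in\Dom(\sqrt L)$. By \eqref{cald},
$U_N\sqrt Lu=\sqrt LU_Nu\to u$ in $L^2_W$. The gradients of these functions are
bounded in $L^2_W$ by $C\|\sqrt Lu\|_2$. By weak compactness, $u\in H^1_W$ and
\[
\|\nabla u\|_2\le C\|\sqrt Lu\|_2 .
\]
Thus $T=\nabla L^{-1/2}$ extends boundedly to $L^2_W$. By \eqref{cald} again,
\begin{equation}\label{conv}
\nabla U_Nf=T(\sqrt LU_Nf)\longrightarrow Tf\quad\text{in }L^2_W,\qquad f\in L^2_W .
\end{equation}
Proposition \ref{trunc} and Fatou's lemma now give \eqref{Rp} for
$2\le p<2+\varepsilon$.

\emph{The weak type estimate.} Let $f\in L^1_W\cap L^2_W$ and $\alpha>0$. Let $Q_j$ be
the maximal cubes in $\DD$ with $\av{|f|}{Q_j}>\alpha$. Put $\Omega=\bigcup_jQ_j$,
$r_j=\ell(Q_j)$, $b_j=f1_{Q_j}$ and $g=f1_{\Rn\setminus\Omega}$. Then
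\[
|g|\le\alpha\ \text{a.e.},\qquad\|b_j\|_1\le C\alpha W(Q_j),\qquad\sum_jW(3Q_j)\le C\alpha^{-1}\|f\|_1 .
\]
For $0\le\phi\in L^2_W$, Lemma \ref{Esc} and \eqref{max} give
\[
\sum_j\int\phi\,P_{r_j^2}|b_j|\,dW\le C\sum_j\|b_j\|_1\inf_{Q_j}M_W\phi
\le C\alpha\int_\Omega M_W\phi\,dW\le C\alpha W(\Omega)^{1/2}\|\phi\|_2 .
\]
So $h=\sum_jP_{r_j^2}b_j$ converges in $L^2_W$, and $\|g+h\|_2^2\le C\alpha\|f\|_1$.
By the $L^2_W$ bound,
\[
W(\{|T(g+h)|>\alpha/2\})\le C\alpha^{-1}\|f\|_1 .
\]
Since $f=g+h+\sum_j(I-P_{r_j^2})b_j$ in $L^2_W$, estimate \eqref{weak} will follow from
Chebyshev's inequality once we show that
\begin{equation}\label{horm}
\int_{\Rn\setminus3Q_j}|T(I-P_{r_j^2})b_j|\,dW\le C\|b_j\|_1 .
\end{equation}
We drop the index $j$. By \eqref{conv}, the left side is at most
\[
c_0\int_0^\infty t^2\,\big\|\nabla L(P_{2t^2}-P_{2t^2+r^2})b\big\|_{L^1_W(\Rn\setminus3Q)}\,dt .
\]
For $t\le r$, apply \eqref{gradker} with $k=1$ to the two terms separately, with
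$\rho=r$ and $\rho=0$. For $t>r$, write
$L(P_{2t^2}-P_{2t^2+r^2})=\int_{2t^2}^{2t^2+r^2}L^2P_s\,ds$, and apply \eqref{gradker}
with $k=2$ and $\rho=0$. The resulting bound is
\[
C\|b\|_1\Big(\int_0^r\big(t^{-1}e^{-cr^2/t^2}+t^2r^{-3}\big)\,dt+\int_r^\infty r^2t^{-3}\,dt\Big)\le C\|b\|_1 .
\]
This proves \eqref{horm} and hence \eqref{weak}. Marcinkiewicz interpolation gives
\eqref{Rp} for $1<p<2$.
\end{proof}

\section{Boundedness of Riesz transforms for $p>2$}

\begin{proof}[Proof of Theorem \ref{range}]
(a) If $(\mathrm G_p)$ holds, then so does $(\mathrm G_q)$ for some $q>p$, by
Proposition \ref{meyers}. Proposition \ref{trunc} and \eqref{conv} then show that $T$
is bounded on $L^p_W$.

Conversely, suppose that $T$ is bounded on $L^p_W$. In this paragraph constants may
depend on its norm. For $u\in C_c^\infty$ we have
\[
\sqrt Lu=\frac1{2\sqrt\pi}\int_0^\infty(u-P_su)\,s^{-3/2}ds,\qquad
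\|u-P_su\|_p\le\min(2\|u\|_p,\ s\|Lu\|_p).
\]
Hence
\[
\|\nabla u\|_p\le C\|\sqrt Lu\|_p\le C\|u\|_p^{1/2}\|Lu\|_p^{1/2}.
\]
The inequality between the outer terms is scale invariant. So in proving
$(\mathrm G_p)$ we may assume that $B=B_1$, $[v]_{B_2}=1$ and $W(B_2)=1$. Let
$\omega(\rho)=\|\nabla v\|_{L^p_W(B_\rho)}$. For $1\le\rho<\rho'\le2$, take $u=\chi v$,
where $\chi$ is a standard cutoff between $B_\rho$ and $B_{\rho'}$. This gives
\[
\omega(\rho)\le C\big((\rho'-\rho)^{-2}+(\rho'-\rho)^{-1}\omega(\rho')\big)^{1/2}
\le\tfrac12\omega(\rho')+C(\rho'-\rho)^{-1}.
\]
Iterating along $\rho_k=2-(3/4)^k$, we obtain $\omega(1)\le C$.

(b) In both cases $\sup_B|\nabla v|\le C[v]_{2B}$, so $(\mathrm G_p)$ holds. For $n=2$
this is the classical interior $C^{1,\gamma}$ estimate in the plane
\cite[Theorem 12.4]{GT}. For small BMO norm it follows from the Sobolev embedding and
the interior estimate
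\[
\|v\|_{W^{2,2n}(B_1)}\le C\big(\|v\|_{L^{2n}(B_2)}+\|Lv\|_{L^{2n}(B_2)}\big)
\]
of Chiarenza, Frasca and Longo \cite{CFL}, whose proof uses only the smallness of the
BMO norm.

(c) We use a solution that grows like a small power of $|x|$. Such solutions go back
to Safonov \cite{Sa}; here we also need to know $W$. First let $n=4$, and write
$x=(z_1,z_2)\in\mathbb C^2$ and $r=|x|$. Fix $0<\eta<1$ and a smooth function
$\kappa:[0,\infty)\to[\eta,1]$, equal to $1$ on $[0,1]$ and to $\eta$ on $[2,\infty)$.
Viewing $x$ and $ix$ as vectors in $\R^4$, set
\[
A=\kappa(r)I+(1-\kappa(r))\,r^{-2}(x\otimes x+ix\otimes ix).
\]
This matrix is smooth, with eigenvalues $1,1,\kappa,\kappa$. Let $X=r\partial_r$ and
$V=ix\cdot\nabla$. Then $(x\otimes x):D^2=X^2-X$ and $(ix\otimes ix):D^2=V^2+X$, so
\[
-r^2L=X^2+2\kappa X+\kappa\Delta_{S^3}+(1-\kappa)V^2 .
\]
Put $W=r^{-2}\exp\big(\int_1^r2\kappa(\rho)\,d\rho/\rho\big)$, which equals $1$ on
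$B_1$. If $\bar\phi$ is the integral over $S^3$ of $\phi\in C_c^\infty$, then
\[
\int W\,L\phi\,dx=-\int_0^\infty X(r^2W\,X\bar\phi)\,\frac{dr}r=0 .
\]
So $W$ is the global nonnegative adjoint solution, and $W(B_R)\le CR^{2+2\eta}$ for
$R\ge1$.

The function $Y=(|z_1|^2-|z_2|^2)/r^2$ satisfies $VY=0$ and $\Delta_{S^3}Y=-8Y$. Let
$h$ solve $X^2h+2\kappa Xh-8\kappa h=0$, with $h=r^2$ for $r\le1$. Then $v=h(r)Y$ is
smooth and nonconstant, and $Lv=0$. For $r\ge2$ the equation for $h$ is of Euler type.
Hence $|v|\le CR^\gamma$ on $B_{2R}$ for $R\ge1$, where
$\gamma=\sqrt{\eta^2+8\eta}-\eta$.

For $n>4$, replace $A$ by $A\oplus I_{n-4}$, and let $W$ and $v$ be independent of the
new variables. In all cases, for $R\ge2$,
\[
\av{|\nabla v|^p}{B_R}\ge cR^{-2-2\eta},\qquad[v]_{B_{2R}}^p\le CR^{-(1-\gamma)p},
\]
with constants independent of $R$. If $\eta$ is small, then $(1-\gamma)p>2+2\eta$. So
$(\mathrm G_p)$ fails, and (a) completes the proof.
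\end{proof}

\section{Failure of the reverse inequality}

We build the matrix $WA$ and a test function simultaneously, by repeated lamination.
The technique comes from convex integration. See \cite{AFS} for its use in divergence
form, and \cite{LST} for non-divergence form, where it is the Hessian of a solution
that is laminated.

\begin{lemma}\label{lam}
Let $1<p<\infty$ and $\eta=\frac12\,8^{-p/2}$. For every $\tau>0$ there are a smooth
symmetric $2\times2$ matrix field $M$ on $\R^2$ and a function $u\in C_c^\infty(B_1)$
such that
\begin{itemize}
\item[(i)] $M-I$ has compact support in $B_1$ and integral zero, and
$\sum_{i,j}D_iD_jM_{ij}=0$;
\item[(ii)] $M$ is positive definite, and the ratio of its eigenvalues is at most
$10/\eta$;
\item[(iii)] $|u|\le1$, and $u\ge1/4$ on $B_{1/8}$;
\item[(iv)] $\int|\nabla u|^p\tr M\,dx\le\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a^\perp=(-a_2,a_1)$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. The field
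$(\nabla\psi)^\perp$ is divergence free. Hence adding $(\nabla\psi)^\perp\odot b$ to
$M$, with $\psi\in C_c^\infty(B_1)$ and $b$ constant, preserves (i).

Let $\Omega$ be a bounded open set, $\xi$ a unit vector and $\sigma>0$. There is
$\psi\in C_c^\infty(\Omega)$ with the following properties: $|\psi|\le\sigma$; the
gradient $\nabla\psi$ stays within $\sigma$ of the segment $[-\xi,\xi]$; and
$\nabla\psi=\pm\xi$ on open sets $\Omega^\pm\subset\Omega$ with
$|\Omega^\pm|\ge(\frac12-\sigma)|\Omega|$. Indeed, take
$\psi=k^{-1}\chi(x)\,\omega(k\,x\cdot\xi)$. Here $\omega$ is a smoothed periodic
sawtooth with slopes $\pm1$, the cutoff $0\le\chi\le1$ equals $1$ on most of $\Omega$,
and $k$ is large. We call $\psi$ an oscillation on $\Omega$ in the direction $\xi$.

Call $\int_E|\nabla u|^p\tr M\,dx$ the energy of a set $E$. Call an open set
$\Omega\subset B_1$ \emph{active} if $M=mI$ and $\nabla u=\zeta\ne0$ are constant on
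it. We modify $(M,u)$ on an active set in two moves.

\emph{First move.} Choose coordinates with $\zeta=|\zeta|e_2$ and $e_2=e_1^\perp$. Let
$\psi$ be an oscillation on $\Omega$ in the direction $e_1$. Replace $(M,u)$ by
\[
\big(M+2m(1-\eta)(\nabla\psi)^\perp\odot e_1,\ \ u-|\zeta|\psi\big).
\]
On $\Omega^\pm$ we now have $\nabla u=\zeta_\pm:=|\zeta|(e_2\mp e_1)$. With
$\nu_\pm=\zeta_\pm/|\zeta_\pm|$, the matrix there is
\[
M=mI\pm2m(1-\eta)\,e_1\odot e_2=m\eta I+2m(1-\eta)\,\nu_\pm^\perp\otimes\nu_\pm^\perp .
\]

\emph{Second move.} Let $\psi_\pm$ be an oscillation on $\Omega^\pm$ in the direction
$\nu_\pm$. On $\Omega^\pm$, replace $(M,u)$ by
\[
\big(M-2m(1-\eta)(\nabla\psi_\pm)^\perp\odot\nu_\pm^\perp,\ \ u+|\zeta_\pm|\psi_\pm\big).
\]
Where $\nabla\psi_\pm=-\nu_\pm$, we get $\nabla u=0$. Where $\nabla\psi_\pm=\nu_\pm$,
we get $M=m\eta I$ and $\nabla u=2\zeta_\pm$. This produces two new active sets.

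After both moves, $M$ is everywhere on $\Omega$ within $2m\sigma$ of a matrix with
eigenvalues in $[m\eta,4m]$. So (ii) holds if $\sigma\le\eta/4$. The new active sets
have total measure at most $(\frac12+\sigma)|\Omega|$, and $|\nabla u|=\sqrt8\,|\zeta|$
on them. Their total energy is therefore at most
$(\frac12+\sigma)\,\eta\,8^{p/2}\le\frac12$ times the original energy of $\Omega$. On
the rest of $\Omega$, $\nabla u$ vanishes outside a set of measure $4\sigma|\Omega|$,
on which the energy density is at most $Cm|\zeta|^p$. Hence the energy of the rest, and
the change of $u$ in the supremum norm, are as small as we wish.

Start with $M=I$, and with $u$ a mollification of $(\frac12-\max(|x_1|,|x_2|))_+$ at a
small scale. There are four disjoint active sets, outside of which the energy is as
small as we wish. Perform the two moves on each active set, then on each new active
set, and so on. Each round at least halves the total energy of the active sets. After
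finitely many rounds, with $\sigma$ small enough in each, (iii) and (iv) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $r_j=2^{-j}$ and $y_j=(3j,0)\in\R^2$ for $j\ge1$. Let $(M_j,u_j)$ be given by Lemma
\ref{lam} with $\tau=r_j^p$. Define $M(y)=M_j((y-y_j)/r_j)$ on $B(y_j,r_j)$, and $M=I$
elsewhere. Put $W_0=\frac12\tr M$ and $A_0=M/W_0$. Then $A_0$ is smooth and uniformly
elliptic. By (i) and uniqueness, $W_0$ is its global nonnegative adjoint solution, and
$W_0(B(y_j,r_j))=\pi r_j^2$.

Write $x=(y,z)\in\R^2\times\R^{n-2}$, and set $A=A_0(y)\oplus I_{n-2}$. Then
$W(x)=W_0(y)$. Fix $\chi\in C_c^\infty(\R^{n-2})$ with $0\le\chi\le1$ and $\chi=1$ for
$|z|<1$; if $n=2$, omit the variable $z$. Let
\[
f_j(x)=u_j\big((y-y_j)/r_j\big)\chi(z).
\]
By (iii) and (iv),
\begin{equation}\label{upper}
\|f_j\|_p+\|\nabla f_j\|_p\le Cr_j^{2/p}.
\end{equation}

On $E_j=B(y_j,r_j/8)\times\{|z|<1\}$ we have $f_j\ge1/4$. Since $W_0$ is doubling,
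$W(E_j)\ge cr_j^2$. Let $t=Kr_j$ with $K\ge4$. For $x=(y,z)\in E_j$, Lemma \ref{Esc}
and \eqref{Ainf} for $W_0$ give
\[
|P_{t^2}f_j(x)|\le C\,\frac{t^{n-2}\,W_0(B(y_j,r_j))}{W(B(x,t))}
\le C\,\frac{W_0(B(y_j,r_j))}{W_0(B(y,t/2))}\le\frac CK .
\]
Fix $K$, independent of $j$, with $C/K\le1/8$. Then
$\|f_j-P_{t^2}f_j\|_p\ge cr_j^{2/p}$. On the other hand, the functional calculus gives
\[
f_j-P_{t^2}f_j=\frac1{\sqrt\pi}\int_0^\infty\Big(\frac1{\sqrt s}-\frac{1_{\{s>t^2\}}}{\sqrt{s-t^2}}\Big)P_s\sqrt Lf_j\,ds .
\]
The expression in parentheses has $L^1(ds)$ norm $4t$, and $P_s$ is a contraction on
$L^p_W$. Hence $\|\sqrt Lf_j\|_p\ge cr_j^{2/p-1}$. Together with \eqref{upper}, this
proves the first assertion.

Now take $p=2$. We have $\Dom(\sqrt L)\subset H^1_W$ by Theorem \ref{main}. If equality
held, the closed graph theorem would give
$\|\sqrt Lf\|_2\le C(\|f\|_2+\|\nabla f\|_2)$, which we have just disproved.
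\end{proof}

\begin{remark}
(i) The case $n=3$ of Theorem \ref{range}(c) is not decided here. By Theorem
\ref{range}(a), it is a question about $(\mathrm G_p)$ alone.

(ii) By Theorem \ref{main}, the two-sided Kato estimate for a given $L$ is equivalent
to the single inequality $\|\sqrt Lf\|_2\le C\|\nabla f\|_2$. This holds if $W\in A_2$,
by \cite{EHH}, and it fails in general, by Theorem \ref{counter}. We do not know the
exact class of weights $W$ for which it holds.
\end{remark}

\end{document}
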